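# Pilot-free joint parameter estimation and multidimensional reconciliation for continuous-variable quantum key distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

Soft-decision reconciliation in continuous-variable quantum key distribution (CV-QKD) needs the channel gain and noise variance, which are usually taken from disclosed symbols or from earlier blocks. A recent expectation-maximization (EM) scheme lowers the disclosure to 600 symbols per frame of 64800, on the evidence of simulations. We remove the disclosure and prove that almost nothing is lost. For every code, every soft decoder and every length $N\ge500$, our scheme has a frame error rate (FER) of at most $1.0004F$ plus an adjustable additive term, where $F$ is the FER with perfect channel knowledge. The number of decoder runs is bounded independently of $N$ with overwhelming probability, and one run suffices to preserve the decoding threshold. With a transform costing $O(N\log^2N)$, the guarantee extends, up to a constant factor, to arbitrary data with no channel model. For unknown fading with coherence length $L$, the asymptotic cost of learning the gain is then at most $\frac12\log_2L+O(1)$ bits per coherence interval.

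## I. Introduction

Quantum key distribution lets two parties, Alice and Bob, establish a key whose secrecy does not rest on computational assumptions. Its continuous-variable form runs on coherent optical hardware, but leaves the parties with weakly correlated real numbers. Classical post-processing must turn these into identical bits and must estimate the channel well enough to bound the information held by an eavesdropper, Eve.

At low signal-to-noise ratio (SNR), the standard tool for the first task is multidimensional reconciliation [1] combined with a low-density parity-check (LDPC) code [2]. A recent review is Ref. [3]. The decoder works on log-likelihood ratios (LLRs), which depend on the channel parameters.

The two tasks therefore depend on each other. The conventional maximum likelihood (ML) estimator resolves this by disclosing many symbols, called pilots [4]. Alternatively, error correction can come first, so that all data serve the final estimate [5,6]. This order is used in current experiments [7]. The decoder still needs preliminary values, which Wang *et al.* [6] take from auxiliary data or from the previous block of a stable link. Other estimators that reduce or avoid disclosure appear in Refs. [8–10]. Fluctuating links are handled by estimating short frames, clustering them and adapting the code rate [11].

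The closest work is that of Dai *et al.* [12], who run EM updates inside the decoder. In their simulations, 600 pilots perform nearly as well as 64800. To our knowledge, no earlier CV-QKD scheme has been proved to match the FER of a given practical decoder with perfect channel knowledge while using no pilots, channel history or calibrated noise variance.

This paper gives such a scheme, with three guarantees.

1. On an unknown Gaussian channel, it attains the known-channel FER up to explicit small terms, at finite length and for any code and decoder (Theorem 1).
2. On arbitrary data, its FER is bounded by a constant times the FER on a Gaussian channel with the same empirical correlation, plus a vanishing term (Theorem 2).
3. Under arbitrary unknown block fading, a codeword may span many coherence intervals, and the loss per interval is logarithmic in its length (Theorem 3).

Several ingredients have precedents. Blind SNR estimation and robust LLR scaling are studied in Refs. [13,14]. Merging decoders tuned to different channels is a standard route to universal decoding [15]. Rates governed by the empirical correlation were obtained with random codebooks in Ref. [16], and reusing decoded layers as pilots is known from Ref. [17]. Our main new step is to observe that the exact LLR vector already contains an independent random scale factor. This lets a coarse grid of scales reproduce its performance without any continuity assumption on the decoder.

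## II. Review of pilot-based reconciliation and its limitations

### A. Reconciliation with estimated parameters

A frame consists of $\mathbf x,\mathbf y\in\mathbb R^N$ with

$$\mathbf y=t\mathbf x+\mathbf n,\qquad \mathbf x\sim\mathcal N(0,V_A\mathbf I),\quad \mathbf n\sim\mathcal N(0,\sigma^2\mathbf I),\tag{1}$$

where $t>0$ and $\mathbf n$ is independent of $\mathbf x$. The SNR is $\kappa=t^2V_A/\sigma^2$.

Bob draws a uniform string $\mathbf c\in\{0,1\}^N$ and cuts the frame into $G=N/D\ge3$ blocks of dimension $D$. He maps the bits of block $g$ to $\mathbf u_g\in\{\pm D^{-1/2}\}^D$ and forms an orthogonal matrix $\mathbf M_g$ with $\mathbf M_g\mathbf y_g=\|\mathbf y_g\|\mathbf u_g$. This matrix depends on $\mathbf y_g$ only through its direction [1,2]. He sends the syndrome $\mathbf s=\mathbf H\mathbf c$, the matrices and the norms $\|\mathbf y_g\|$. The hybrid coefficients of Ref. [12] determine the same matrices and norms, and may be sent instead.

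The LLR vector is $\lambda\mathbf w$, where [3,12]

$$\lambda=\frac{t}{\sigma^2},\qquad \mathbf w_g=\frac{2}{\sqrt D}\|\mathbf y_g\|\,\mathbf M_g\mathbf x_g.\tag{2}$$

A *decoder* is any measurable, possibly randomized, map from an LLR vector and a syndrome to a bit string. Let $F(\kappa)$ be its FER when it receives the exact LLRs (2).

The ML method estimates $\lambda$ from $M$ pilots. The EM method [12] starts from the pilots and refines $t$ and $\sigma^2$ with the decoder's soft output.

### B. Limitations

The EM method still discloses data, and its FER has no proved bound. Its argument for the estimation security level $\epsilon_{PE}$ is offered as an intuition. It also assumes (1) over a whole codeword, so fast fading forces short codes. In its short-block example the bit error rate stays at about 0.17 or above.

## III. Proposed method

We first locate the LLR scale using the block norms, and then search the resulting interval. Next we remove the Gaussian assumption and treat fading. The section ends with estimation, leakage and complexity.

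Throughout, the exact LLR vector is written as $e^Z\bar{\mathbf w}$, with

$$\bar{\mathbf w}=\frac{N\mathbf w}{\|\mathbf x\|\|\mathbf y\|},\qquad Z=\ln\frac{\lambda\|\mathbf x\|\|\mathbf y\|}{N}.\tag{3}$$

Alice knows $\bar{\mathbf w}$ but not $Z$. She assumes only a wide SNR range $[\kappa_1,\kappa_2]$, for example $[0.01,100]$.

### A. Confidence interval from the block norms

Blocks in which Alice sent more energy tend to arrive with more energy. We exploit this with a grouped regression in the style of Ref. [18].

Alice selects the $\lfloor G/3\rfloor$ blocks with the largest $\|\mathbf x_g\|$ and the $\lfloor G/3\rfloor$ blocks with the smallest. Let $\mathbf x_\pm,\mathbf y_\pm$ be the corresponding subvectors, of length $m=D\lfloor G/3\rfloor$. She computes

$$v_\pm=\frac{\|\mathbf x_\pm\|^2/m}{\|\mathbf x\|^2/N},\qquad \psi(k)=\ln\frac{1+kv_+}{1+kv_-},\qquad \hat\psi=\ln\frac{\|\mathbf y_+\|^2}{\|\mathbf y_-\|^2}.$$

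The function $\psi$ is increasing. Given tolerances $\eta,\zeta>0$, let $[k_-,k_+]$ be the set of $k\in[\kappa_1,\kappa_2]$ with $|\psi(k)-\hat\psi|\le\eta$. Put

$$J=[\varphi(k_-)-\zeta,\ \varphi(k_+)+\zeta],\qquad \varphi(k)=\tfrac12\ln[k(1+k)].\tag{4}$$

If there is no such $k$, then $J$ is empty. Both $J$ and $\bar{\mathbf w}$ are unchanged when $\mathbf x$ or $\mathbf y$ is multiplied by a positive number.

**Lemma 1.** If $2\kappa_1\le\kappa\le\kappa_2/2$, then $\Pr(Z\notin J)\le\epsilon$, where

$$\epsilon=2\cosh(\eta/2)^{-m}+2e^{-N(2\zeta-1+e^{-2\zeta})/2}+2e^{-N/11}.\tag{5}$$

Moreover, except with probability exponentially small in $N$, both $k_+-k_-$ and $|J|$ are at most $C_0(\eta+\zeta)$. The constant $C_0$ depends only on $D,\kappa_1,\kappa_2$.

*Proof.* Condition on $\mathbf x$. The squared norm of any $\ell$ coordinates of $\mathbf y/\sigma$ is a noncentral $\chi^2_\ell$ variable with some mean $\mu\ge\ell$. Let $X$ be this variable divided by $\mu$. For $\theta<\ell/2$,

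$$\ln\mathbb E e^{\theta X}=-\frac\ell2\ln\Big(1-\frac{2\theta}\mu\Big)+\frac{(\mu-\ell)\theta}{\mu-2\theta}.$$

The derivative in $\mu$ is $-2\theta^2(\mu-\ell)/[\mu(\mu-2\theta)^2]\le0$. Hence

$$\mathbb E e^{\theta X}\le(1-2\theta/\ell)^{-\ell/2}.\tag{6}$$

Put $k=t^2\|\mathbf x\|^2/(N\sigma^2)$, and let $X_+,X_-,X_0$ be the normalized variables for $\mathbf y_+,\mathbf y_-,\mathbf y$. The corresponding means are $m(1+kv_+)$, $m(1+kv_-)$ and $N(1+k)$. Therefore

$$\hat\psi-\psi(k)=\ln(X_+/X_-),\qquad Z=\varphi(k)+\tfrac12\ln X_0.$$

Given $\mathbf x$, the variables $X_+$ and $X_-$ are independent. With $\theta=m(1-e^{-\eta})/4$, Markov's inequality and (6) give

$$\Pr(X_+\ge e^\eta X_-)\le\mathbb E e^{\theta X_+}\,\mathbb E e^{-\theta e^\eta X_-}\le\cosh(\eta/2)^{-m}.$$

The same bound holds with $X_+$ and $X_-$ exchanged.

By (6), $X_0$ obeys the Chernoff bounds of $\chi_N^2/N$. Each tail of $|\ln X_0|\ge2\zeta$ thus has probability at most $e^{-N(2\zeta-1+e^{-2\zeta})/2}$. Finally, $k/\kappa\sim\chi_N^2/N$ lies in $[1/2,2]$ except with probability $2e^{-N/11}$. Outside these events $k\in[k_-,k_+]$ and $Z\in J$, which proves (5).

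For the length, binomial and $\chi^2$ tail bounds show that three events hold except with exponentially small probability:

- all upper-group values of $\|\mathbf x_g\|^2/V_A$ exceed the 0.6 quantile of $\chi_D^2$;
- all lower-group values lie below its 0.4 quantile;
- $\|\mathbf x\|^2\le2NV_A$.

Then $v_+-v_-$ is bounded away from zero. Since $v_\pm\le N/m\le5$, so is $\psi'(k)=(v_+-v_-)/[(1+kv_+)(1+kv_-)]$ on $[\kappa_1,\kappa_2]$. The function $\varphi$ is Lipschitz on this range, and the claim follows. ∎

### B. Decoding on a randomly shifted grid

Fix a spacing $h>0$. The scheme has three steps.

1. Bob sends the messages of Sec. II A and a tag of $\mathbf c$ from a randomly chosen two-universal hash function.
2. Alice computes $J$ and draws $U$ uniformly from $[0,h)$.
3. She runs the decoder on $(e^z\bar{\mathbf w},\mathbf s)$ for $z\in J\cap(U+h\mathbb Z)$, in order of distance from the midpoint of $J$. She accepts the first output that matches the tag.

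A randomized decoder uses the same coins in every run. The number of runs never exceeds $K_{\max}=1+[\varphi(\kappa_2)-\varphi(\kappa_1)+2\zeta]/h$. We take a tag of $\lceil\log_2(K_{\max}/\epsilon_{\rm cor})\rceil$ bits. The decoder outputs are independent of the hash function, so a wrong string is accepted with probability at most $\epsilon_{\rm cor}$.

The grid almost surely misses the true $Z$, and an iterative decoder can be sensitive to its input. The next lemma shows why this does not matter. Let $\Omega$ consist of the direction of $(\mathbf x,\mathbf y)$ in $\mathbb R^{2N}$, the string $\mathbf c$, and the coins of Bob and of the decoder. Then $\bar{\mathbf w}$, $\mathbf s$ and $J$ are functions of $\Omega$.

**Lemma 2.** There is a function $z_0$ such that $Z=z_0(\Omega)+\ln(Q/2N)$, where $Q\sim\chi^2_{2N}$ is independent of $\Omega$. Suppose that

$$q=\Big(1+\frac{4\pi^2}{N^2h^2}\Big)^{-N/2}<\frac13,\qquad\text{and put}\quad\gamma=\frac{1-q}{1-3q}.\tag{7}$$

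Then, given $\Omega$, the density of $Z\bmod h$ is at least $1/(\gamma h)$ throughout $[0,h)$.

*Proof.* Take $Q=\|\mathbf x\|^2/V_A+\|\mathbf y-t\mathbf x\|^2/\sigma^2$. This is the squared norm of a standard Gaussian vector in $\mathbb R^{2N}$ that is an invertible linear image of $(\mathbf x,\mathbf y)$. It is therefore independent of $\Omega$. The ratio $\|\mathbf x\|\|\mathbf y\|/Q$ depends only on the direction of $(\mathbf x,\mathbf y)$, which proves the first claim.

For the second we use the Fourier argument familiar from quantization theory [19]. The characteristic function of $\ln Q$ has modulus $|\Gamma(N+i\omega)|/\Gamma(N)$. For $\omega>0$, the product formula for the gamma function gives

$$-\ln\frac{|\Gamma(N+i\omega)|}{\Gamma(N)}=\frac12\sum_{l\ge0}\ln\Big(1+\frac{\omega^2}{(N+l)^2}\Big)\ge\frac12\int_N^\infty\ln\Big(1+\frac{\omega^2}{u^2}\Big)du=\int_0^\omega\arctan\frac uN\,du.$$

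Call the last integral $f(\omega)$. It is convex with $f(0)=0$, so $f(j\omega)\ge jf(\omega)$ for integers $j\ge1$. Since $\arctan u\ge u/(1+u^2)$, we also have $f(\omega)\ge\frac N2\ln(1+\omega^2/N^2)$.

Setting $\omega=2\pi/h$, the $j$th Fourier coefficient of $Z\bmod h$ has modulus at most $q^{|j|}$. Its density is thus at least $h^{-1}[1-2q/(1-q)]=1/(\gamma h)$. ∎

**Theorem 1.** Assume (1) with $2\kappa_1\le\kappa\le\kappa_2/2$.

(a) If $q<1/3$, then for every code and decoder the pilot-free scheme satisfies

$$\mathrm{FER}\le\gamma\,[F(\kappa)+\epsilon]+\epsilon_{\rm cor}.\tag{8}$$

For $h=1.5/\sqrt N$ and $N\ge500$, we have $\gamma\le1.0004$.

(b) Let $h=1.5/\sqrt N$ and $\delta>0$. One can choose $\eta$ and $\zeta$ so that, for all large $N$:

- $\epsilon\le\delta/2$;
- the number of runs is at most $K$, except with exponentially small probability;
- the first run alone fails with probability at most $CF(\kappa)+\delta$.

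The constants $K$ and $C$ depend only on $\delta,D,\kappa_1,\kappa_2$.

*Proof.* (a) Fix $\Omega$. Let $S$ be the set of $z\in J$ for which the decoder returns $\mathbf c$ on input $(e^z\bar{\mathbf w},\mathbf s)$, and let $\bar S\subseteq[0,h)$ be its image modulo $h$. Some grid point yields $\mathbf c$ exactly when $U\in\bar S$. By Lemma 2,

$$\Pr(U\notin\bar S\mid\Omega)\le\gamma\Pr(Z\bmod h\notin\bar S\mid\Omega)\le\gamma\Pr(Z\notin S\mid\Omega).$$

The event $Z\notin S$ means that $Z\notin J$ or that the decoder fails on the exact LLRs. Averaging over $\Omega$ and adding the false-acceptance probability gives (8). For $h=1.5/\sqrt N$, the value of $q$ decreases with $N$ and is below $1.9\times10^{-4}$ at $N=500$.

(b) Take $\eta=\eta_0/\sqrt N$ and $\zeta=\zeta_0/\sqrt N$ with $\zeta_0\ge1$. Then $\epsilon\to2e^{-\eta_0^2/24}+2e^{-\zeta_0^2}$, which is below $\delta/2$ for suitable constants. Lemma 1 bounds $|J|/h$ by a constant, which gives $K$.

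Let $z_c$ be the midpoint of $J$. Since $2\zeta\ge h$, the first grid point is uniform on $[z_c-h/2,z_c+h/2]$ given $\Omega$. Let $\mathcal A$ be the event that $J$ is nonempty and this window lies within $B/\sqrt N$ of $z_0(\Omega)$. It is determined by $\Omega$. Lemma 1 and the tightness of $\sqrt N\ln(Q/2N)$ give $\Pr(\mathcal A)\ge1-\delta$ for a large constant $B$.

For $|u|\le B/\sqrt N\le1$, Stirling's formula bounds the density of $\ln(Q/2N)$ at $u$:

$$\frac{N^Ne^{-N}}{\Gamma(N)}\,e^{-N(e^u-1-u)}\ge\frac{\sqrt N}{3}e^{-B^2}.$$

On $\mathcal A$, the conditional density $1/h$ of the first grid point is therefore at most $2e^{B^2}$ times that of $Z$. The first run fails with probability at most $2e^{B^2}F(\kappa)+\delta$. ∎

Since $\delta$ is arbitrary, any code family with $F(\kappa)\to0$ can be decoded with vanishing FER in a single run without pilots. Its threshold is thus preserved.

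### C. Extension to arbitrary channels

Now let $\mathbf y$ be an arbitrary vector. Alice may replace $\mathbf x$ by any vector $\mathbf a$ she can compute, such as a prediction of $\mathbf y$, normalized to $\|\mathbf a\|^2=N$. Write

$$r=\frac{\mathbf a^{\mathrm T}\mathbf y}{\|\mathbf a\|\|\mathbf y\|},\qquad\kappa_r=\frac{r^2}{1-r^2}.$$

A common Haar-random rotation would leave only $r$ relevant, but costs $O(N^2)$. We use instead a public random orthogonal map $\mathbf O$, chosen independently of the data and made of $T$ independent rounds. Each round has four operations:

1. multiply the coordinates by independent random signs;
2. apply the orthonormal Hartley transform, whose entries have modulus at most $\sqrt{2/N}$;
3. permute the coordinates uniformly at random;
4. apply independent Haar rotations to consecutive blocks of lengths between $d=2048$ and $2d$.

Fast mixing of a few vectors is known for Kac's walk and its parallel version [20,21]. We include a short proof for the map used here. Matrix norms are Frobenius norms.

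**Lemma 3.** Let $N\ge d$, let $\mathbf X\in\mathbb R^{N\times2}$ satisfy $\mathbf X^{\mathrm T}\mathbf X=N\mathbf I$, and let $\mathbf O_H$ be Haar distributed. Then $\mathbf{OX}$ and $\mathbf O_H\mathbf X$ can be coupled so that $\mathbb E\|\mathbf{OX}-\mathbf O_H\mathbf X\|^2\le8N\,2^{-T}$.

*Proof.* The law of $\mathbf O_H\mathbf X$ is invariant under a round, and its squared distance from $\mathbf X$ is at most $8N$. It suffices to couple one round on two such matrices $\mathbf X,\mathbf X'$ so that the expected value of $\Delta=\|\mathbf X-\mathbf X'\|^2/N$ is halved.

Use the same first three operations on both. For independent signs $\varepsilon_j$ and fixed vectors $\mathbf b_j$, we have $\mathbb E\|\sum_j\varepsilon_j\mathbf b_j\|^4\le3(\sum_j\|\mathbf b_j\|^2)^2$. Together with the bound on the Hartley entries, this shows that a row $\mathbf v$ of the image of any matrix $\mathbf Y$ satisfies

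$$\mathbb E\|\mathbf v\|^4\le6(\|\mathbf Y\|^2/N)^2.\tag{9}$$

Consider a block of length $\ell$. Let $\Sigma$ and $\Sigma'$ be the averages of $\mathbf v\mathbf v^{\mathrm T}$ and $\mathbf v'\mathbf v'^{\mathrm T}$ over its rows in the two copies. Given the signs, they are means of samples drawn without replacement from populations with mean $\mathbf I$. Applying (9) to $\mathbf X$ and to $\mathbf X\pm\mathbf X'$, and using Cauchy–Schwarz, gives

$$\mathbb E\|\Sigma-\mathbf I\|^2\le\frac{24}\ell,\qquad\mathbb E\|\Sigma-\Sigma'\|^2\le\frac{\mathbb E\big[\|\mathbf v+\mathbf v'\|^2\|\mathbf v-\mathbf v'\|^2\big]}{\ell}\le\frac{48\Delta}{\ell}.$$

Call the block good if $\Sigma\succeq\mathbf I/4$. By Markov's inequality it is bad with probability at most $43/\ell$.

After a Haar rotation, the block has the law of $\sqrt\ell\,\mathbf V\Sigma^{1/2}$, where $\mathbf V$ is a uniform orthonormal $\ell\times2$ frame. On a good block, use the same $\mathbf V$ in both copies. The squared distance per row becomes

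$$\|\Sigma^{1/2}-\Sigma'^{1/2}\|^2\le4\|\Sigma-\Sigma'\|^2.$$

To see this inequality, take matrix elements between eigenvectors of $\Sigma$ and $\Sigma'$ with eigenvalues $p,p'$. They differ by the factor $\sqrt p+\sqrt{p'}\ge1/2$.

On a bad block, use the same rotation, which preserves the distance. By (9) and Cauchy–Schwarz, this case contributes at most $\Delta\sqrt{6\cdot43/\ell}$ per row in expectation. The total contraction factor is at most $192/d+\sqrt{258/d}<1/2$. ∎

Alice and Bob run the scheme of Sec. III B on

$$\tilde{\mathbf x}=\mathbf O(\mathbf a+\tau\boldsymbol\xi),\qquad\tilde{\mathbf y}=\mathbf O(\mathbf y+\boldsymbol\xi'/N).\tag{10}$$

Here $\boldsymbol\xi,\boldsymbol\xi'$ are private standard Gaussian vectors, and Alice draws $\tau$ uniformly from $[N^{-1/4},2N^{-1/4}]$.

**Theorem 2.** Fix $0<r_1<r_2<1$ and $A\ge1$. There are a constant $C$ and a number of rounds $T=O(\log N)$ such that the following holds for all large $N$. Let $\mathbf a,\mathbf y$ be any vectors with $r_1\le r\le r_2$ and $1/A\le\|\mathbf y\|^2/N\le A$. Let $\mathcal E$ be any event, possibly involving independent coins, that is invariant under positive rescaling of either vector. Then

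$$\Pr[(\tilde{\mathbf x},\tilde{\mathbf y})\in\mathcal E]\le C\,\Pr\nolimits_{\kappa_r}(\mathcal E)+N^{-A},\tag{11}$$

where $\Pr_{\kappa_r}$ refers to model (1) with SNR $\kappa_r$. In particular, under the conditions of Theorem 1(a) at SNR $\kappa_r$, every code and decoder satisfy

$$\mathrm{FER}\le C\big\{\gamma[F(\kappa_r)+\epsilon]+\epsilon_{\rm cor}\big\}+N^{-A}.$$

*Proof.* We first replace $\mathbf O$ by $\mathbf O_H$. The pair (10) has the law of $(\mathbf{Oa}+\tau\boldsymbol\xi,\ \mathbf{Oy}+\boldsymbol\xi'/N)$. Write $(\mathbf a,\mathbf y)=\mathbf{XB}$ with $\mathbf X^{\mathrm T}\mathbf X=N\mathbf I$ and $\|\mathbf B\|^2\le1+A$.

Two Gaussians with a common covariance $\succeq N^{-2}\mathbf I$ have total variation distance at most $N$ times the distance between their means. By Lemma 3, the replacement changes probabilities by at most $N[8N(1+A)2^{-T}]^{1/2}$. This is below $N^{-A}/2$ for some $T=O(\log N)$.

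After the replacement, the pair is invariant under common rotations, as is the Gaussian pair (1). Given the angle $\Theta$ between the two vectors, $\mathcal E$ has the same probability in both models. It remains to compare the laws of $\cot\Theta$.

*Gaussian model.* Here $\cot\Theta=(\sqrt{\kappa_r}\,\chi_N+\nu)/\chi_{N-1}$, with independent chi variables and a standard normal $\nu$. With probability bounded away from zero, both chi variables are within 2 of $\sqrt N$. Given such values, $\cot\Theta$ is normal with mean $\sqrt{\kappa_r}+O(N^{-1/2})$ and standard deviation of order $N^{-1/2}$. So for each fixed $B$, its density is at least $c_B\sqrt N$ within $B/\sqrt N$ of $\sqrt{\kappa_r}$, for some $c_B>0$.

*Model (10).* Put $\mathbf y'=\mathbf y+\boldsymbol\xi'/N$, and let $\rho$ be its correlation with $\mathbf a$. Let $\xi_1$ be the component of $\boldsymbol\xi$ along $\mathbf y'$, and $\xi_2$ its component along the part of $\mathbf a$ orthogonal to $\mathbf y'$. With $W=\|\boldsymbol\xi\|^2-\xi_1^2$,

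$$\cot\Theta=\frac{\rho\sqrt N+\tau\xi_1}{\big[N(1-\rho^2)+2\tau\xi_2\sqrt{N(1-\rho^2)}+\tau^2W\big]^{1/2}}.$$

Except with probability $O(e^{-N^{2/5}/2})$, we have $\|\boldsymbol\xi'\|\le2\sqrt N$, $|\xi_1|,|\xi_2|\le N^{1/5}$ and $N/2\le W\le2N$. Condition on such values. Then $\rho=r+O(1/N)$, and uniformly for $0\le\tau\le2N^{-1/4}$,

$$\frac{d}{d\tau}\ln\cot\Theta=-\frac{\tau W}{N(1-\rho^2)}(1+o(1))+O(N^{-3/10}).$$

Integrating from zero shows that $\cot\Theta$ stays within $B/\sqrt N$ of $\sqrt{\kappa_r}$ for a constant $B$. On the support of $\tau$, the derivative is negative and of exact order $N^{-1/4}$. Since $\tau$ has density $N^{1/4}$, the density of $\cot\Theta$ is $O(\sqrt N)$.

The ratio of the two densities is therefore bounded, which proves (11). Failure of the scheme is an invariant event, so Theorem 1 gives the last claim. ∎

### D. Rate selection and fast fading

Say that a code family has *efficiency $\beta$ up to $\kappa_{\max}$* if the following holds. For each $\kappa_0\in(0,\kappa_{\max}]$ and each $R<\frac\beta2\log_2(1+\kappa_0)$, it has codes of rate at least $R$ with $F(\kappa)\to0$ uniformly on $[\kappa_0,\kappa_{\max}]$. This concerns only the known Gaussian channel.

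**Corollary 1.** Given such a family and $\delta>0$, any data as in Theorem 2 with $\kappa_r\le\kappa_{\max}$ can be reconciled without pilots at rate at least $\frac\beta2\log_2(1+\kappa_r)-\delta$. The failure probability tends to zero uniformly in the data.

*Proof.* Choose $\kappa_1,\kappa_2$ to cover the possible values of $\kappa_r$ as in Theorem 1. Let $\eta_0,\zeta_0$ and the tag length grow slowly, so that $\epsilon$, $\epsilon_{\rm cor}$, $\eta$ and $\zeta$ all tend to zero. Fix a finite menu of codes whose values of $\kappa_0$ are the multiples of a small $\delta'$.

Bob sends the matrices and norms first. Alice names the code with the largest $\kappa_0\le k_--\delta'$, and Bob sends its syndrome.

In model (1), Lemma 1 and its proof show that $k_-\to\kappa$ in probability. So $\kappa-3\delta'\le\kappa_0\le\kappa$ with probability tending to one. Theorem 1 and a union bound over the menu show that decoding succeeds with probability tending to one. The event that decoding fails or the rate is too low is scale invariant, so (11) transfers the conclusion. ∎

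Now consider $N$ coherence intervals of $L$ symbols each:

$$y_{b,j}=t_bx_{b,j}+n_{b,j},\qquad b=1,\dots,N,\quad j=1,\dots,L.\tag{12}$$

The gains $t_b\in[0,1]$ are arbitrary and unknown. The inputs and noise are as in (1), with one unknown $\sigma^2$. Define

$$\kappa_b=\frac{t_b^2V_A}{\sigma^2},\qquad\bar\kappa=\frac1N\sum_b\kappa_b,\qquad\bar I=\tfrac12\log_2(1+\bar\kappa).$$

Frame $j$ consists of the $j$th symbol of every interval, and the frames are reconciled in order. Once Alice knows $\mathbf c$, she recovers $\tilde{\mathbf y}_g=\|\tilde{\mathbf y}_g\|\mathbf M_g^{\mathrm T}\mathbf u_g$, and hence $\mathbf y+\boldsymbol\xi'/N$. If a frame fails, Bob reveals its $\mathbf c$ and the frame counts as rate zero. Unless a wrong string is accepted, decoding errors therefore never enter later estimates.

For the first $p$ frames, Alice takes $\mathbf a$ proportional to $\mathbf x$. For frame $j+1>p$, she takes it proportional to the vector with entries $\hat t_{b,j}x_{b,j+1}$. Here $\hat t_{b,j}$ is the least-squares estimate from the $j$ symbols already recovered in interval $b$.

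**Theorem 3.** Fix $L>p\ge3$ and $\delta>0$. Let the codes have efficiency $\beta$ up to $\kappa_{\max}\ge\bar\kappa+\delta$. As $N\to\infty$, with probability tending to one uniformly in the gains, the number of reconciled bits per interval, net of syndromes and tags, is at least

$$\beta(L\bar I-\Lambda)-\delta,\qquad\Lambda=p\bar I+\frac12\log_2\frac{L-2}{p-2}.\tag{13}$$

*Proof.* Consider frame $j+1>p$, with data $\mathbf y$ and unnormalized prediction $\hat{\mathbf y}$. The entries of $\mathbf y-\hat{\mathbf y}$ are independent and identically distributed, and their law does not depend on the gains. Since $\mathbb E[1/\chi_j^2]=1/(j-2)$, their mean square is $\sigma^2+(\sigma^2+N^{-2})/(j-2)$. By the law of large numbers,

$$\frac{\|\mathbf y-\hat{\mathbf y}\|^2}{N}=\sigma^2\frac{j-1}{j-2}+o(1),\qquad\frac{\|\mathbf y\|^2}N=\sigma^2(1+\bar\kappa)+o(1)$$

in probability.

The squared distance from $\mathbf y$ to the line through $\hat{\mathbf y}$ is $(1-r^2)\|\mathbf y\|^2$. It is at most $\|\mathbf y-\hat{\mathbf y}\|^2$. It is also stochastically at least $\sigma^2\chi^2_{N-1}$, because the new noise is independent of $\hat{\mathbf y}$ and of the signal. Hence $\kappa_r\le\bar\kappa+o(1)$ and

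$$\tfrac12\log_2(1+\kappa_r)\ge\bar I-\tfrac12\log_2\frac{j-1}{j-2}-o(1).$$

Suppose the right side exceeds a small positive constant. Then $\|\mathbf y-\hat{\mathbf y}\|<\|\mathbf y\|$, so $r$ is positive and bounded away from zero, and Corollary 1 applies. Otherwise we use that the frame's rate is nonnegative.

Summing over $j=p,\dots,L-1$, the logarithms telescope to give (13). The bound ignores the bits gained from the first $p$ frames. ∎

If the estimates were instead frozen after $M$ pilots per interval, the same calculation would give a loss of $M\bar I+\frac{L-M}2\log_2\frac{M-1}{M-2}$. This is of order $\sqrt L$ at the best $M$.

### E. Estimation, leakage and complexity analysis

**Estimation.** The final estimate follows Wang *et al.* [6]. Alice recovers Bob's data from every frame, with failed frames revealed. She then applies the ML estimator to all $n$ recovered samples. In model (1),

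$$\frac{\|\mathbf y-\hat t\mathbf x\|^2}{\sigma^2}\sim\chi^2_{n-1},\qquad\frac{(\hat t-t)\|\mathbf x\|\sqrt{n-1}}{\|\mathbf y-\hat t\mathbf x\|}\sim\text{Student}_{n-1}.$$

These statistics do not depend on which frames or grid points succeeded. A confidence region of level $1-\epsilon_{PE}$ built from them is therefore wrong with probability at most $\epsilon_{PE}$ plus the total false-acceptance probability. The interval $J$ affects reliability only and plays no part in this bound.

**Leakage.** In Sec. III B, Bob's messages are the usual ones, with a tag longer by at most $\lceil\log_2K_{\max}\rceil$ bits. Alice reports only success or failure, at a fixed time, and the code index when rate selection is used.

Under fading, the matrices and norms carry some information about $\mathbf c$, and this must be charged. Let $\mathcal M$ denote them together with the public transforms. Let $E$ be Eve's system, $P$ the law of all of Bob's data, and $\Phi$ any centered isotropic Gaussian law. If Bob's data had law $\Phi$, then $\mathbf c$ would be independent of $\mathcal M$ [1]; call the resulting law of the messages $\Phi_{\mathcal M}$. The variational form of mutual information, followed by data processing, gives

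$$I(\mathbf c;\mathcal ME)\le\mathcal D(\rho_{\mathbf c\mathcal ME}\,\|\,\rho_{\mathbf c}\otimes\Phi_{\mathcal M}\otimes\rho_E)\le\mathcal D(\rho_{\mathbf yE}\,\|\,\Phi\otimes\rho_E)=I(\mathbf y;E)+\mathcal D(P\|\Phi),$$

where $\mathcal D$ is the relative entropy. All other public bits are subtracted as usual.

In model (1), the last term can be made zero. In model (12), taking variance $\sigma^2(1+\bar\kappa)$ makes it $\bar I-\langle I\rangle$ per symbol, where $\langle I\rangle=\frac1N\sum_b\frac12\log_2(1+\kappa_b)$. The net asymptotic rate from which Eve's Holevo information is subtracted is thus at least

$$\langle I\rangle-(1-\beta)\bar I-\beta\Lambda/L.$$

Here $\langle I\rangle$ is the mutual information when every gain is known. We do not give a new bound on the Holevo term or a new composable security proof.

**Complexity.** Computing $J$ and $\bar{\mathbf w}$ takes $O(N)$ operations for fixed $D$, using linear-time selection. The decoder is unmodified, and its runs can be made in parallel. By Theorem 1(b), the overall order is that of conventional reconciliation. The transform, needed only in Secs. III C and III D, adds $O(N\log^2N)$ operations. Its constants are large and we have not optimized them.

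## IV. Performance evaluation

We report no simulations. The figures below are evaluations of our formulas or data quoted from Ref. [12].

**Long frames.** Take the setting of Ref. [12] with $N=64800$, $D=8$, code rate $0.2$ and $\beta=0.92$, so that $\kappa=0.352$. Choose $[\kappa_1,\kappa_2]=[0.01,100]$, $\eta=0.06$, $\zeta=0.014$ and $h=1.5/\sqrt N$. Equations (5), (7) and (8) give the last row of the table.

| Method | Pilots | FER | Basis |
|---|---|---|---|
| ML | 600 | 0.527 | simulation [12] |
| EM [12] | 600 | 0.413 | simulation [12] |
| ML | 64800 | 0.400 | simulation [12] |
| This work | 0 | $\le1.0004F+1.3\times10^{-4}+\epsilon_{\rm cor}$ | Theorem 1 |

Reference [12] does not report $F$ itself; the third row is its closest proxy. Our bound holds unchanged for every code of this length and every SNR from $0.02$ to $50$. The tag grows by at most 11 bits. At this length the gain in key rate over EM is only a few percent, and the advance lies in removing the pilots and proving the bound.

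**Number of runs.** The lower and upper thirds of $\chi_8^2/8$ have means $v_-=0.511$ and $v_+=1.566$. At these values and $\hat\psi=\psi(\kappa)$, we get $[k_-,k_+]=[0.255,0.464]$ and $|J|=0.405$, which is about 70 grid points. A frame that cannot be decoded uses all of them. This is the price of a bound valid for every decoder.

An implementation may stop after the first run, in which case only Theorem 1(b) applies. To first order, the standard deviation of the midpoint's error is

$$\frac{\varphi'(\kappa)}{\psi'(\kappa)}\Bigg[\frac2m\sum_\pm\Big(1-\frac{\kappa^2v_\pm^2}{(1+\kappa v_\pm)^2}\Big)\Bigg]^{1/2}\approx0.041.$$

The corresponding figure for $M$ pilots is $\sqrt{(2+1/\kappa)/M}$. The block norms are thus worth about 2900 pilots at this operating point.

**Fast fading.** The short-block example of Ref. [12] uses 520 data symbols and at least 52 pilots, with mutual information $0.214$ bit per symbol. It discloses at least 9.1% of the symbols, and its bit error rate is about 0.17 or more.

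For the same coherence length $L=572$, with $\bar I=0.214$ and $p=5$, Eq. (13) gives $\Lambda\approx4.85$ bits out of $L\bar I\approx122$. This is a loss of 4.0%, with FER tending to zero. The comparison is asymptotic in the number of intervals and assumes that they share one noise variance.

## V. Conclusion

Multidimensional reconciliation can be carried out without pilots. The block norms that Bob already sends locate the LLR scale, and a randomly shifted grid then recovers the known-channel FER of any decoder, up to the explicit terms in (8). A fast random transform extends the guarantee to arbitrary data and gives a logarithmic learning cost under unknown fading. It remains open whether a single run of sum-product decoding satisfies a finite-length bound as sharp as (8), and whether the transform can be given practical constants.

## References

[1] A. Leverrier, R. Alléaume, J. Boutros, G. Zémor, and P. Grangier, Phys. Rev. A **77**, 042325 (2008).

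[2] P. Jouguet, S. Kunz-Jacques, and A. Leverrier, Phys. Rev. A **84**, 062317 (2011).

[3] L. Martial, A. Rosio, E. Diamanti, A. Cassagne, and B. Gouraud, arXiv:2606.02323.

[4] A. Leverrier, F. Grosshans, and P. Grangier, Phys. Rev. A **81**, 062343 (2010).

[5] A. Leverrier, Phys. Rev. Lett. **114**, 070501 (2015).

[6] X. Wang, Y. Zhang, S. Yu, and H. Guo, arXiv:1806.00173.

[7] C. M. S. Nascimento *et al.*, arXiv:2611.17250.

[8] O. Thearle, S. M. Assad, and T. Symul, Phys. Rev. A **93**, 042343 (2016).

[9] C. Lupo, C. Ottaviani, P. Papanastasiou, and S. Pirandola, Phys. Rev. Lett. **120**, 220505 (2018).

[10] G. Chai *et al.*, "Blind channel estimation for continuous-variable quantum key distribution," Quantum Eng. **2**, e37 (2020).

[11] A. A. E. Hajomer *et al.*, arXiv:2608.20088.

[12] J. Dai, X.-Q. Jiang, P. Huang, T. Wang, and G. Zeng, arXiv:2508.05558.

[13] T. A. Summers and S. G. Wilson, IEEE Trans. Commun. **46**, 421 (1998).

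[14] R. Yazdani and M. Ardakani, arXiv:0704.2452.

[15] M. Feder and A. Lapidoth, IEEE Trans. Inf. Theory **44**, 1726 (1998).

[16] Y. Lomnitz and M. Feder, IEEE Trans. Inf. Theory **57**, 7333 (2011).

[17] T. Li and O. M. Collins, IEEE Trans. Inf. Theory **53**, 628 (2007).

[18] M. S. Bartlett, Biometrics **5**, 207 (1949).

[19] A. B. Sripad and D. L. Snyder, IEEE Trans. Acoust. Speech Signal Process. **25**, 442 (1977).

[20] N. S. Pillai, A. Smith, and V. Vaikuntanathan, arXiv:2608.17374.

[21] Q. Chen, M. Qin, F. Song, P. Yao, and M. Zhao, arXiv:2609.37999.
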